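\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathrm B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf A Short Proof of Attraction and Expansion\\ for Brownian Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
Dimitroff and Scheutzow proved that a Brownian flow on $\R^d$ with bounded volatility contracts large balls at linear speed, and has a random attractor, if its inward drift exceeds an explicit threshold far from the origin. They also proved that an outward drift above the same threshold makes large balls expand at linear speed. We derive both statements from a single Gaussian tail bound for the martingale part of the radial motion, which is uniform over a sphere of initial points. The proof also gives exponential bounds for the exceptional probabilities and, for $d\ge2$, a slightly smaller threshold.
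\end{quote}

\section{Introduction}

A stochastic flow moves all points of $\R^d$ with the same noise. If the volatility is bounded, the noise displaces any given point by an amount of order $\sqrt t$ in time $t$. Exceptional points, which depend on the realization, can nevertheless be displaced by an amount of order $t$. A drift which is to confine a whole ball, or to push a whole sphere to infinity, has to overcome these exceptional points.

Dimitroff and Scheutzow \cite{DS} found an explicit number $\beta_0$ such that a radial drift of strength greater than $\beta_0$ suffices for this. Their proof divides time into blocks of increasing length, covers a sphere by exponentially small balls in each block, and balances several one-point estimates against a large deviation bound for the diameters of the images. Its longest part is a further chaining argument in space and time, needed because pullback attraction concerns all initial times at once. Ling and Scheutzow \cite{LiS} adapted this scheme to singular drifts. Attractors have recently been obtained from successive inclusions of balls in other settings, by Chemnitz, Engel and Scheutzow \cite{CES} for planar equations with additive noise and by Lian and Zhang \cite{LZ} for superlinear inward drift.

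We give a short proof of the full theorem of \cite{DS}. The only estimate for the noise that it needs is Proposition \ref{uniform}, which does not involve the radial drift and is valid for long and short times alike. Expansion follows by summing it over integer times. Attraction follows from it by two inductions, one over dyadic scales and one over the integers. The growing time blocks, the rate function, the separate one-point estimates and the comparison of trajectories with different initial times all become unnecessary.

Several ingredients are taken from earlier work. The use of chaining to control a flow uniformly in the initial point goes back to Cranston, Scheutzow and Steinsaltz \cite{CSS} and Lisei and Scheutzow \cite{LS}; see the survey \cite{S}. The smoothed radial function, the passage from balls to spheres and the dyadic subdivision of initial times all occur in \cite{DS}. The simplification comes from applying Kolmogorov's criterion to a truncation of the radial martingale, and from the two inductions.

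Section \ref{setup} fixes the setting, Section \ref{result} states the theorem and Section \ref{proofs} proves it. Two standard lemmas are proved in the Appendix.

\section{Set-up and preliminaries}\label{setup}

The setting is that of \cite{DS}. On a filtered probability space satisfying the usual conditions, let $M(t,x)$, $t\ge0$, $x\in\R^d$, be a jointly continuous $\R^d$-valued martingale field with $M(0,x)=0$ and
\[
\langle M(\cdot,x),M(\cdot,y)\rangle_t=t\,a(x,y),
\]
where $a$ is deterministic. Put $\A(x,y):=a(x,x)-a(x,y)-a(y,x)+a(y,y)$, which is the covariance matrix of $M(1,x)-M(1,y)$. Given $b:\R^d\to\R^d$, consider the equation
\begin{equation}\label{sde}
\phi_{s,t}(x)=x+\int_s^t b(\phi_{s,u}(x))\dd u+\int_s^t M(\mathrm du,\phi_{s,u}(x)).
\end{equation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the norm of $L^p(\P)$, and $\B_r$ for the closed ball of radius $r$ about the origin.

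\medskip\noindent
\textbf{Condition (A1)} \textit{The drift $b$ is locally Lipschitz, and for some $\lambda\ge0$, $\sigma_L>0$ and all $x,y\in\R^d$,}
\[
\|\A(x,y)\|\le\sigma_L^2|x-y|^2,\qquad
(x-y)\cdot(b(x)-b(y))\le\Big(\lambda-\frac{d-1}{2}\sigma_L^2\Big)|x-y|^2 .
\]
\textbf{Condition (A2)} \textit{For some $\sigma_B>0$ and all $x\in\R^d$, $\|a(x,x)\|\le\sigma_B^2$.}

\medskip\noindent
\textbf{Condition (A3$^\beta$)} $\quad\limsup_{|x|\to\infty}\,x\cdot b(x)/|x|\le\beta$.

\medskip\noindent
\textbf{Condition (A3$_\beta$)} $\quad\liminf_{|x|\to\infty}\,x\cdot b(x)/|x|\ge\beta$.

\medskip
Under (A1), equation \eqref{sde} generates a flow; see \cite[Theorem 4.7.1]{Ku} for the local flow and \cite[Theorem 2.5]{SS} for global existence. As in \cite{DS}, we extend it to all real times. Thus $\phi_{s,t}(x)$, $-\infty<s\le t<\infty$, is jointly continuous in $(s,t,x)$, each $\phi_{s,t}$ is one-to-one, $\phi_{s,s}=\mathrm{id}$, and $\phi_{s,u}=\phi_{t,u}\circ\phi_{s,t}$ for $s\le t\le u$. The law of $\phi$ is invariant under time shifts. The maps $\phi_{s,t}$ need not be onto. We abbreviate $\phi_t:=\phi_{0,t}$.

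By invariance of domain \cite[Chapter 1]{De}, a continuous one-to-one map from $\R^d$ to $\R^d$ is open. Hence $|\phi_{s,t}|$ attains its maximum over a ball on the boundary, and so
\begin{equation}\label{maxprinciple}
\phi_{s,t}(\partial\B_R)\subseteq\B_S\quad\Longrightarrow\quad\phi_{s,t}(\B_R)\subseteq\B_S .
\end{equation}

\subsection{Attractors}

Following \cite{AS,DS}, we realize $\phi$ as a continuous random dynamical system. This means that there is a measurable group $(\theta_t)_{t\in\R}$ of measure preserving maps with $\phi_{s,t}(\cdot,\omega)=\phi_{0,t-s}(\cdot,\theta_s\omega)$. A \emph{random attractor} is a nonempty compact random set $A$ such that $\phi_t(A(\omega),\omega)=A(\theta_t\omega)$ almost surely for each $t\ge0$, and
\[
\lim_{t\to\infty}\sup_{x\in B}\operatorname{dist}(\phi_{-t,0}(x),A)=0\quad\text{almost surely}
\]
for each bounded set $B$. We use the classical criterion of Crauel and Flandoli \cite[Theorem 3.11]{CF} in the following form.

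\begin{propo}\label{criterion}
Suppose that there is a finite random variable $r_*$ such that, almost surely, every bounded set $B$ satisfies $\phi_{-t,0}(B)\subseteq\B_{r_*}$ for all sufficiently large $t$. Then $\phi$ has a random attractor.
\end{propo}

\section{Main Result}\label{result}

\begin{theo}\label{main}
Let $\phi$ be the flow generated by \eqref{sde}, assume $\mathrm{(A1)}$ and $\mathrm{(A2)}$, and put
\[
\beta_1:=\sigma_B\Big((d-1)\sigma_L+\sqrt{(d-1)(d-2)\sigma_L^2+2(d-1)\lambda}\,\Big).
\]
\begin{itemize}
\item[\textnormal{a)}] If $\mathrm{(A3^\beta)}$ holds with $\beta<-\beta_1$, and $0\le\gamma<-\beta-\beta_1$, then there are $c,C>0$ such that for all $r>0$
\[
\P\big\{\B_{\gamma t}\subseteq\phi_{-t,0}^{-1}(\B_r)\text{ for all }t\ge0\big\}\ge1-C\ee^{-cr}.
\]
Moreover, $\phi$ has a random attractor.
\item[\textnormal{b)}] If $\mathrm{(A3_\beta)}$ holds with $\beta>\beta_1$, and $0\le\gamma<\beta-\beta_1$, then there are $c,C>0$ such that for all $r>0$
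\[
\P\big\{\B_{\gamma t}\subseteq\phi_{0,t}(\B_r)\text{ for all }t\ge0\big\}\ge1-C\ee^{-cr}.
\]
\end{itemize}
\end{theo}

\noindent{\bf Remark.}
Theorem 3.1 of \cite{DS} asserts that the two probabilities tend to $1$ as $r\to\infty$, and that an attractor exists in case a), with $\beta_1$ replaced by
\begin{align*}
\beta_0&=\sqrt2\,\sigma_B\Big(\lambda(d-1)+\sigma_L^2(d-1)^2+\sqrt{\sigma_L^4(d-1)^4+2\lambda\sigma_L^2(d-1)^3}\,\Big)^{1/2}\\
&=\sigma_B\Big((d-1)\sigma_L+\sqrt{(d-1)^2\sigma_L^2+2(d-1)\lambda}\,\Big).
\end{align*}
(Square both expressions to see that they agree.) Thus $\beta_1\le\beta_0$, with equality only for $d=1$, and Theorem \ref{main} contains that result. The gain in the threshold comes only from keeping the It\^o correction in Lemma \ref{two}.

\section{Proofs}\label{proofs}

The plan is as follows. We split the radial motion into a drift and a martingale, and show that for $v>\beta_1$ the martingales of all trajectories starting on a sphere are unlikely to exceed $vt$ by much. So these trajectories follow the drift, up to a loss of $v$ in speed, as long as they avoid a fixed ball $\B_\rho$. In part b) they never reach that ball. In part a) they may, but a trajectory which does so can be restarted at a later initial time, which an induction has already dealt with.

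We assume (A1) and (A2) throughout. The positive constants $c$ and $C$ may change from line to line. They may depend on the equation and on the parameters $v,\gamma,\eps,\rho$ below, but not on any other radii, times or indices.

Fix $f\in C^2(\R^d)$ with $|\nabla f|\le1$ and $f(x)=|x|$ for $|x|\ge1$. One can take $f(x)=(3+6|x|^2-|x|^4)/8$ on $\B_1$. The Hessian of $f$ is bounded and of order $1/|x|$ at infinity. Therefore, by (A2),
\begin{equation}\label{g}
g(x):=\nabla f(x)\cdot b(x)+\tfrac12\Tr\big(a(x,x)\nabla^2f(x)\big)=\frac{x\cdot b(x)}{|x|}+O\Big(\frac1{|x|}\Big)\quad\text{as }|x|\to\infty.
\end{equation}
The function $g$ is continuous, because $a(x,x)$ is the covariance matrix of $M(1,x)$, which is $L^2$-continuous in $x$ by (A1). Define the jointly continuous field $N$ pathwise by
\begin{equation}\label{radial}
f(\phi_{s,t}(x))=f(x)+\int_s^tg(\phi_{s,u}(x))\dd u+N_{s,t}(x),
\end{equation}
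and write $N_t:=N_{0,t}$ and $N_T^*(x):=\sup_{0\le t\le T}|N_t(x)|$. For each fixed $x$, It\^o's formula gives
\[
N_t(x)=\int_0^t\nabla f(\phi_u(x))\cdot M(\mathrm du,\phi_u(x)),\qquad\langle N(x)\rangle_t\le\sigma_B^2t .
\]
The maximal inequality for the supermartingales $\exp\{\pm\kappa N_t(x)-\frac12\kappa^2\langle N(x)\rangle_t\}$, with $\kappa=m/(\sigma_B^2\sqrt T)$, yields the familiar bound
\begin{equation}\label{one}
\P\big\{N_T^*(x)\ge m\sqrt T\big\}\le2\ee^{-m^2/(2\sigma_B^2)},\qquad m,T>0.
\end{equation}
The next proposition makes this bound uniform over a sphere, at the price of a term linear in $T$.

\begin{propo}\label{uniform}
Let $v>\beta_1$. Then for all $R\ge1$, $T>0$ and $z\ge2$,
\[
\P\Big\{\sup_{|x|=R}N_T^*(x)\ge vT+z\sqrt T\Big\}\le CR^d\ee^{-cz^2}.
\]
\end{propo}

\begin{proof}
For $d=1$ the sphere has two points and \eqref{one} suffices. Let $d\ge2$, and put
\[
q:=\frac{v}{\sigma_B\sigma_L}>d-1,\qquad\Lambda:=\lambda+\frac{q-1}2\sigma_L^2 .
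\]
For every $p$ we have the identity
\begin{equation}\label{exponent}
\Big(1-\frac pq\Big)\frac{v^2}{2\sigma_B^2}-p\Lambda
=\frac12\Big[\Big(\frac v{\sigma_B}-p\sigma_L\Big)^2-p(p-1)\sigma_L^2-2p\lambda\Big].
\end{equation}
The right side is positive at $p=d-1$ because $v>\beta_1$. Fix $p$ with $d-1<p<\min\{q,d\}$ for which it is still positive.

Let $Z(x):=N_T^*(x)/\sqrt T$. With $X:=\phi_\cdot(x)$ and $Y:=\phi_\cdot(y)$,
\begin{align*}
N_t(x)-N_t(y)={}&\int_0^t\big(\nabla f(X_u)-\nabla f(Y_u)\big)\cdot M(\mathrm du,X_u)\\
&+\int_0^t\nabla f(Y_u)\cdot\big(M(\mathrm du,X_u)-M(\mathrm du,Y_u)\big).
\end{align*}
Since $\nabla f$ is bounded and Lipschitz, (A1) and (A2) show that each integral has quadratic variation at most $CT\sup_{t\le T}|X_t-Y_t|^2$ at time $T$. The Burkholder--Davis--Gundy inequality and Lemma \ref{two} give
\[
\|Z(x)-Z(y)\|_q\le C\ee^{\Lambda T}|x-y| .
\]
Now truncate: let
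\[
m:=v\sqrt T+z/2,\qquad U(x):=\min\{(Z(x)-m)^+,1\}.
\]
By \eqref{one}, $\E\,U(x)^p\le2\ee^{-m^2/(2\sigma_B^2)}$. The difference $|U(x)-U(y)|$ is at most $|Z(x)-Z(y)|$, and it vanishes unless $Z(x)>m$ or $Z(y)>m$. So H\"older's inequality and \eqref{one} give
\[
\E|U(x)-U(y)|^p\le C\ee^{p\Lambda T}|x-y|^p\big(4\ee^{-m^2/(2\sigma_B^2)}\big)^{1-p/q}.
\]
Applying Lemma \ref{kolmo} to $\xi\mapsto U(R\xi)$ on the unit sphere, we obtain
\[
\E\sup_{|x|=R}U(x)^p\le CR^p\exp\Big\{p\Lambda T-\Big(1-\frac pq\Big)\frac{m^2}{2\sigma_B^2}\Big\}\le CR^d\ee^{-cz^2}.
\]
The last step uses $m^2\ge v^2T+z^2/4$ and the positivity of \eqref{exponent}. Since $z\ge2$, the supremum on the left equals $1$ on the event in the proposition.
\end{proof}

Both parts of the theorem use the same parameters. Choose $v>\beta_1$ and $\eps>0$ such that
\[
\mu:=v+\gamma+2\eps<|\beta| .
\]
By \eqref{g} there is $\rho\ge1$ such that on $\{|x|\ge\rho\}$ we have $g\le-\mu$ in case a) and $g\ge\mu$ in case b). It is enough to treat large $r$, since $C$ can be increased. Put
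\[
L_n:=r/3+\eps n,\qquad n=0,1,2,\dots
\]
For $n\ge1$, apply Proposition \ref{uniform} with $T=n$ and $z=L_n/\sqrt n$. Here $z^2\ge\eps L_n\ge4$ for large $r$, so
\begin{equation}\label{long}
\P\Big\{\sup_{|x|=R}N_n^*(x)\ge vn+L_n\Big\}\le CR^d\ee^{-cL_n},\qquad R\ge1 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main} b)]
Let $r>\max\{2\rho,6(v+\eps)\}$ be large. Sum \eqref{long} over $n\ge1$ with $R=r$. Outside an event of probability at most $C\ee^{-cr}$, we get for all $|x|=r$ and $t\ge0$, by taking $n=\lfloor t\rfloor+1$,
\[
|N_t(x)|\le(v+\eps)(t+1)+r/3\le(v+\eps)t+r/2 .
\]
Up to and including the first time at which such a trajectory hits $\B_\rho$, equation \eqref{radial} then gives
\[
|\phi_t(x)|\ge r+\mu t-(v+\eps)t-r/2\ge r/2+\gamma t .
\]
As $r/2>\rho$, the trajectory never hits $\B_\rho$, and the bound holds for all $t\ge0$.

Let $t>0$ and $y\in\B_{\gamma t}$. The maps $x\mapsto\phi_s(x)-(s/t)y$, $0\le s\le t$, form a homotopy which starts at the identity and has no zero on $\partial\B_r$. By homotopy invariance of the Brouwer degree \cite[Chapter 1]{De}, the final map has a zero in $\B_r$. Hence $y\in\phi_t(\B_r)$. The case $t=0$ is trivial.
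\end{proof}

For part a) we must also handle non-integer initial times. Here we apply Proposition \ref{uniform} on short intervals.

\begin{propo}\label{short}
Assume $\mathrm{(A3^\beta)}$ for some $\beta\in\R$. Then for all $R\ge1$ and all $L$ above a constant independent of $R$,
\[
\P\big\{\phi_{s,1}(\B_R)\nsubseteq\B_{R+L}\text{ for some }s\in[0,1]\big\}\le C(R+L)^d\ee^{-cL^2}.
\]
\end{propo}

\begin{proof}
By \eqref{g}, there is $K\ge0$ with $g\le K$ on $\R^d$. Fix $v>\beta_1$ and let $L\ge\max\{16,56(K+v)\}$. For $j\ge0$ put $R_j:=R+2^{-j/4}L$. With $T=2^{-j}$ and $z=2^{j/4}L/8\ge2$ we have
\[
KT+vT+z\sqrt T\le2^{-j/4}L/7\le R_j-R_{j+1}.
\]
Hence \eqref{radial}, \eqref{maxprinciple} and Proposition \ref{uniform} give
\[
\P\big\{\phi_{0,2^{-j}}(\B_{R_{j+1}})\nsubseteq\B_{R_j}\big\}\le C(R+L)^d\exp\{-c\,2^{j/2}L^2\}.
\]
Multiply by $2^j$, sum over $j$, and use shift invariance. Outside an event of probability at most $C(R+L)^d\ee^{-cL^2}$, we obtain
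\begin{equation}\label{dyadic}
\phi_{s,s+2^{-j}}(\B_{R_{j+1}})\subseteq\B_{R_j}\qquad\text{for all }j\ge0,\ s\in2^{-j}\Z\cap[0,1).
\end{equation}

Given \eqref{dyadic}, we claim that $\phi_{s,1}(\B_{R_{j+1}})\subseteq\B_{R_0}$ for all $j\ge0$ and $s\in2^{-j}\Z\cap[0,1]$. This is clear for $j=0$. For $j\ge1$, either $s$ or $s+2^{-j}$ lies in $2^{-(j-1)}\Z\cap[0,1]$. The claim then follows from the one for $j-1$, using $R_{j+1}\le R_j$ in the first case, and \eqref{dyadic} and the flow property in the second.

Thus $\phi_{s,1}(\B_R)\subseteq\B_{R+L}$ for all dyadic $s\in[0,1]$, and by continuity for all $s\in[0,1]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} a)]
Let $r\ge3(\rho+\gamma)$ be large and put $S_n:=\rho+\gamma(n+1)$. Let $G$ be the event that, for every integer $n\ge0$,
\begin{align}
|N_{-n,0}(x)|&\le vn+L_n&&\text{for all }|x|=S_n+L_n,\label{G1}\\
\phi_{-t,-n}(\B_{S_n})&\subseteq\B_{S_n+L_n}&&\text{for all }t\in[n,n+1].\label{G2}
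\end{align}
Note that \eqref{G1} is trivial for $n=0$ and that $S_n+L_n\le CL_n$. By \eqref{long}, Proposition \ref{short} and shift invariance,
\[
\P(G^{\mathrm c})\le C\sum_{n\ge0}L_n^d\,\ee^{-cL_n}\le C\ee^{-cr}.
\]
We show by induction on $n$ that, on $G$,
\begin{equation}\label{induction}
\phi_{-t,0}(\B_{\rho+\gamma t})\subseteq\B_r\qquad\text{for all }t\in[0,n].
\end{equation}
For $n=0$ this holds because $\rho\le r$. Assume it for $n$, and let $|x|=S_n+L_n$. If $\phi_{-n,-t}(x)\in\B_\rho$ for some $t\in[0,n]$, then $\phi_{-n,0}(x)\in\B_r$ by \eqref{induction} and the flow property. Otherwise $g\le-\mu$ along the whole trajectory, and \eqref{radial} and \eqref{G1} give
\[
|\phi_{-n,0}(x)|\le S_n+L_n-\mu n+vn+L_n=\rho+\gamma+2r/3\le r .
\]
By \eqref{maxprinciple}, it follows that $\phi_{-n,0}(\B_{S_n+L_n})\subseteq\B_r$. Together with \eqref{G2}, this gives $\phi_{-t,0}(\B_{S_n})\subseteq\B_r$ for $t\in[n,n+1]$. Since $\rho+\gamma t\le S_n$ for these $t$, the induction is complete, and the probability bound follows.

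Finally, take any admissible $\gamma>0$. The bound just proved shows that
\[
r_*:=\sup_{t\ge0}\,\sup_{|x|\le\gamma t}|\phi_{-t,0}(x)|
\]
is almost surely finite. We have $\phi_{-t,0}(\B_R)\subseteq\B_{r_*}$ whenever $t\ge R/\gamma$, so Proposition \ref{criterion} provides a random attractor.
\end{proof}

\section{Appendix}

The first lemma is Kolmogorov's criterion on the unit sphere $\Sp\subset\R^d$, with its usual proof.

\begin{lemma}\label{kolmo}
Let $d\ge2$ and $p>d-1$. Let $U$ be a continuous real random field on $\Sp$ such that, for some constant $H$ and all $\xi,\eta\in\Sp$,
\[
\|U(\xi)\|_p\le H,\qquad\|U(\xi)-U(\eta)\|_p\le H|\xi-\eta| .
\]
Then $\|\sup_{\Sp}|U|\|_p\le CH$, where $C$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $\Sp_k\subset\Sp$ be a $2^{-k}$-net with at most $C2^{k(d-1)}$ points. For $\xi\in\Sp_{k+1}$ choose $\pi_k\xi\in\Sp_k$ with $|\xi-\pi_k\xi|\le2^{-k}$. By continuity,
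\[
\sup_{\Sp}|U|=\lim_{k\to\infty}\max_{\Sp_k}|U|\le\max_{\Sp_0}|U|+\sum_{k\ge0}\,\max_{\xi\in\Sp_{k+1}}|U(\xi)-U(\pi_k\xi)| .
\]
Bound the $p$-th power of each maximum by the sum of the $p$-th powers. The right side then has $L^p$-norm at most $CH+CH\sum_k2^{k(d-1)/p}\,2^{-k}$, and this series converges.
\end{proof}

The second lemma is a variant of the two-point estimate in \cite{CSS,S,DS}.

\begin{lemma}\label{two}
Assume $\mathrm{(A1)}$. For all $q>1$, $T>0$ and $x,y\in\R^d$,
\[
\Big\|\sup_{0\le t\le T}|\phi_t(x)-\phi_t(y)|\Big\|_q\le\frac q{q-1}\,|x-y|\exp\Big\{\Big(\lambda+\frac{q-1}2\sigma_L^2\Big)T\Big\}.
\]
\end{lemma}

\begin{proof}
Let $x\ne y$, $X:=\phi_\cdot(x)$ and $Y:=\phi_\cdot(y)$. The difference $D:=X-Y$ never vanishes, because $\phi_t$ is one-to-one. Put $e:=D/|D|$. It\^o's formula gives $\mathrm d|D_t|=|D_t|(\alpha_t\dd t+\mathrm dV_t)$, where
\begin{align*}
\alpha_t&=\frac{e_t\cdot(b(X_t)-b(Y_t))}{|D_t|}+\frac{\Tr\A(X_t,Y_t)-e_t\cdot\A(X_t,Y_t)e_t}{2|D_t|^2},\\
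V_t&=\int_0^t\frac{e_u}{|D_u|}\cdot\big(M(\mathrm du,X_u)-M(\mathrm du,Y_u)\big).
\end{align*}
We have $\Tr\A-e\cdot\A e\le(d-1)\|\A\|$, so (A1) yields $\alpha_t\le\lambda$ and $\langle V\rangle_t\le\sigma_L^2t$. Solving the linear equation for $|D|$ gives
\[
|D_t|\le|x-y|\,\ee^{\lambda t}\,\mathcal E(V)_t,\qquad\mathcal E(V):=\exp\{V-\tfrac12\langle V\rangle\}.
\]
By Novikov's criterion, $\mathcal E(V)$ and $\mathcal E(qV)$ are martingales. Hence
\[
\E\,\mathcal E(V)_T^q=\E\big[\mathcal E(qV)_T\,\ee^{q(q-1)\langle V\rangle_T/2}\big]\le\ee^{q(q-1)\sigma_L^2T/2},
\]
and Doob's $L^q$-inequality finishes the proof.
\end{proof}

\end{document}
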